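\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ND}{\mathcal{N}}
\newcommand{\NB}{\overline{\mathcal{N}}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\pp}{\mathtt{p}}
\newcommand{\rr}{\mathtt{r}}
\newcommand{\xx}{\mathtt{x}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\CC}{(\mathcal{C}_0)}
\newcommand{\HH}{(\mathcal{H})}
\newcommand{\TT}[1]{(\mathcal{T}_{#1}^{+})}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Var}{Var}

\title{Critical dimension for Gaussian approximation\\ of the posterior on elliptic sets}
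\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pp$ be the effective dimension and $n$ the effective sample size of a smooth log-concave posterior. Spokoiny (2022) bounded the error of its Gaussian approximation by $\sqrt{\pp^3/n}$ on Borel sets and by $\pp^3/n$ on symmetric sets. Later work replaced $\pp^3$ by $\pp^2$, which is the limit in total variation. We show that both bounds hold with $\pp$ in place of $\pp^3$ on all ellipsoids, and on all sets given by one quadratic inequality, if the Gaussian measure has the mean and covariance of the posterior. The approximation thus applies in the whole range $\pp\ll n$. Both rates are sharp, and the first one needs only a bound on the local oscillation of the Hessian. In the same range, every $k$-dimensional marginal is Gaussian up to $k/\sqrt n$ in total variation. The usual Laplace approximation has accuracy $\pp^{3/2}/n$ on Wald ellipsoids, and its critical dimension there is exactly $n^{2/3}$. All bounds are non-asymptotic and free of the ambient dimension.
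\end{abstract}

\noindent\emph{AMS 2010 Subject Classification:} Primary 62F15. Secondary 62E17, 60E15

\noindent\emph{Keywords}: posterior, Laplace approximation, credible ellipsoid, critical dimension

\tableofcontents

\section{Introduction}

This paper determines how large the parameter dimension may be if a posterior distribution is to be replaced by a Gaussian one.

Let $L(\upsilon)$, $\upsilon\in\R^d$, be a log-likelihood and let the prior be $\ND(0,G^{-2})$. The posterior density is proportional to $\exp L_G(\upsilon)$, where $L_G(\upsilon)=L(\upsilon)-\|G\upsilon\|^2/2$. Denote its mode by $\tilde\upsilon_G$ and set
\[
D^2=-\nabla^2L(\tilde\upsilon_G),\qquad D_G^2=D^2+G^2 .
\]
The \emph{Laplace approximation} is $\ND(\tilde\upsilon_G,D_G^{-2})$. Its accuracy depends on the \emph{effective dimension} $\pp=\tr(D^2D_G^{-2})$ and on the \emph{effective sample size} $n$. The latter enters through the third and fourth derivatives of $L$, which are of order $n^{-1/2}$ and $n^{-1}$ in the metric $D$. Exponentially small terms are omitted in this section.

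\subsection{Known results}

The main result of Spokoiny \cite[Theorem 3.4]{Sp22} concerns stochastically linear smooth (SLS) models. It bounds the error of the Laplace approximation by
\begin{equation}\label{old}
\sqrt{\pp^3/n}\quad\text{on Borel sets},\qquad \pp^3/n\quad\text{on centrally symmetric sets}.
\end{equation}
Elliptic sets centered at the posterior mean are treated there under the same condition $\pp^3\ll n$; see \cite[Theorem 3.10]{Sp22}.

Kasprzak, Giordano and Broderick \cite{KGB}, Katsevich \cite{K23b}, and Katsevich and Spokoiny \cite{KS} reduced the first bound to $\pp/\sqrt n$. The expansion of Katsevich \cite{K23a} gives $d^2/n$ on symmetric sets, and Peiretti and Kasprzak \cite{PK} obtain $\pp^2/n$. It is also shown in \cite{K23a} that the Laplace approximation needs $d^2\ll n$ in total variation.

Larger dimensions have been reached with non-Gaussian approximations. The hyperbolic correction of \cite{PK} has accuracy $d^{3/2}/n$ up to logarithms. Katsevich and Katsevich \cite{KK} use polynomial images of a Gaussian measure and obtain $d^{m+1}/n^m$ from $2m+2$ derivatives. For $k$-dimensional marginals, Spokoiny \cite{Sp23} gives an approximation by a Gaussian mixture, and a Gaussian one with accuracy $\sqrt{k^3/n}$ under conditions such as semi-orthogonality. Rosa \cite{Ro} treats scalar functionals in the bounded Lipschitz metric.

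\subsection{Challenges and goals}

The posterior concentrates as soon as $\pp\ll n$. Spokoiny \cite[Section 3.4]{Sp22} points out the gap between this condition and the one needed for Gaussian approximation, and expects non-Gaussian behavior inside the gap.

Credible sets are usually ellipsoids, rectangles, or sets for a few target parameters. For sums of independent vectors, ellipsoids allow much larger dimensions than general sets; see Zhilova \cite{Zh} for sharp results. A posterior is not such a sum, and we know of no Gaussian approximation of a general smooth posterior on ellipsoids beyond $\pp^2\ll n$.

Theorem~\ref{Tmain} closes the gap for these sets. For the Gaussian measure with the posterior mean and covariance, it replaces \eqref{old} by
\[
\sqrt{\pp/n}\quad\text{on all quadrics},\qquad \pp/n\quad\text{on quadrics centered at the posterior mean}.
\]
Here a quadric is a sublevel set of a polynomial of degree at most two. Its center, rank and signature are arbitrary.

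Both changes to the setting of \eqref{old} are needed. Polynomials of degree three already bring back the condition $\pp^2\ll n$, and the Laplace covariance already requires $\pp^{3/2}\ll n$. So non-Gaussian behavior does occur from $\pp\asymp n^{1/2}$ on, but no linear or quadratic statistic detects it while $\pp\ll n$.

\subsection{Main steps of study}

We first replace the posterior by a measure whose log-density has a nearly constant Hessian on the whole space. After standardization, the score of this measure differs from the Gaussian score by a vector field $w$ with a small Lipschitz constant. Matching two moments makes $w$ orthogonal to all affine functions.

Next we use the Ornstein--Uhlenbeck interpolation of Stein's method \cite{Ba,Go} with the test function $e^{iq}$, where $q$ is quadratic. The logarithmic gradient of this function stays affine along the interpolation. Hence $w$ enters only through centered bilinear forms, and these have dimension-free moments. The length of $w$, which is responsible for the condition $\pp^2\ll n$, does not enter. For centered quadrics, a reflection coupling built from Caffarelli's map cancels the leading term.

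Section~\ref{Sres} states the results. Section~\ref{Sex} contains an application to logistic regression and the lower bounds. Section~\ref{Sproofs} collects the tools and the remaining proofs.

\section{Gaussian approximation of the posterior}\label{Sres}

Below $a\lesssim b$ means $a\le Cb$. The letters $C,c,c_0$ denote positive absolute constants. We write $\|\cdot\|$ for Euclidean and operator norms and $\|\cdot\|_{\Fr}$ for the Frobenius norm. The vector $Z$ is standard normal and $\gamma$ is its law.

\subsection{Setup and conditions}

Let $f\colon\R^d\to[-\infty,\infty)$, $d<\infty$, have a point of maximum $x^*$ with $D_G^2=-\nabla^2f(x^*)>0$. Fix a symmetric matrix $D>0$ with $D^2\le D_G^2$ and a number $\xx\ge1$. Define
\[
\pp=1\vee\tr(D^2D_G^{-2}),\qquad \rr=8(\sqrt\pp+\sqrt\xx),\qquad \mathcal U=\{u\colon\|Du\|\le2\rr\}.
\]
\begin{description}
\item[$\CC$] \emph{The function $u\mapsto f(x^*+u)+\langle(D_G^2-D^2)u,u\rangle/2$ is concave.}
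\item[$\HH$] \emph{$f$ is $C^2$ in a neighborhood of $x^*+\mathcal U$, and}
\[
\bigl\|D^{-1}\{\nabla^2f(x^*+u)-\nabla^2f(x^*)\}D^{-1}\bigr\|\le\omega,\qquad u\in\mathcal U .
\]
\item[$\TT{j}$] \emph{(for $j=3$ or $j=4$) $f$ is $C^j$ in a neighborhood of $x^*+\mathcal U$, and}
\[
|\langle\nabla^jf(x^*+u),v^{\otimes j}\rangle|\le\tau_j\|Dv\|^j,\qquad u\in\mathcal U,\ v\in\R^d .
\]
\end{description}

Condition $\CC$ is the concavity condition of \cite{Sp22}, and $\omega$ is the Hessian oscillation used in \cite{KS}. Conditions $\TT{j}$ ask for the smoothness of \cite{Sp22} at every point of $x^*+\mathcal U$, as in \cite{KS,PK}. Remark~\ref{Rone} shows that smoothness at $x^*$ alone is not enough.

By Banach's theorem, the norm of a symmetric multilinear form on a Euclidean space is attained on the diagonal. So $\TT{j}$ also bounds mixed derivatives. In particular, $\TT3$ implies $\HH$ with $\omega=2\tau_3\rr$, and we use this value of $\omega$ whenever $\TT3$ is assumed. We also set
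\[
\eta=(\tau_3^2+\tau_4)\,\rr^2 .
\]

Let $\P_f$ be the probability measure with density proportional to $e^f$. Denote its mean by $\bar x$ and its covariance by $\Sigma$, and put $\NB=\ND(\bar x,\Sigma)$. For a class of sets $\mathcal A$, write $\Delta_{\mathcal A}(P,P')=\sup_{E\in\mathcal A}|P(E)-P'(E)|$. For the class of all Borel sets this is $\TV(P,P')$.

\subsection{Error bounds for quadrics}

Let $\QQ$ consist of the sets $\{x\colon q(x)\le0\}$, where $q$ is a real polynomial of degree at most two. Let $\QQ_s\subset\QQ$ consist of the sets $\{x\colon\langle M(x-\bar x),x-\bar x\rangle\le z\}$ with $M$ symmetric and $z\in\R$.

\begin{theorem}\label{Tmain}
Suppose $\CC$ and $\HH$. Then
\begin{equation}\label{main1}
\Delta_{\QQ}(\P_f,\NB)\lesssim\omega+e^{-\xx}.
\end{equation}
Under $\CC$, $\TT3$ and $\TT4$,
\begin{equation}\label{main2}
\Delta_{\QQ_s}(\P_f,\NB)\lesssim(\tau_3^2+\tau_4)\,\rr^2+e^{-\xx}.
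\end{equation}
\end{theorem}

In an SLS model the process $L-\E L$ is linear in $\upsilon$. The penalized MLE $\tilde\upsilon_G$ lies with high probability in a deterministic set $\mathcal A_G$; see \cite[Proposition 2.1]{Sp22}.

\begin{corollary}
Let $L-\E L$ be linear and $\E L$ concave. For each $\upsilon\in\mathcal A_G$, suppose that $D^2=-\nabla^2\E L(\upsilon)>0$, that $\tr\{D^2(D^2+G^2)^{-1}\}\le\pp$ with $\pp\ge1$, and that $\E L$ satisfies $\TT3$ around $\upsilon$ with $\tau_3=c_3n^{-1/2}$. Then, on the event $\tilde\upsilon_G\in\mathcal A_G$, the posterior $\Pi$ satisfies
\[
\Delta_{\QQ}(\Pi,\NB)\lesssim c_3\sqrt{(\pp+\xx)/n}+e^{-\xx}.
\]
If $\TT4$ also holds with $\tau_4=c_4n^{-1}$, then $\Delta_{\QQ_s}(\Pi,\NB)\lesssim(c_3^2+c_4)(\pp+\xx)/n+e^{-\xx}$.
\end{corollary}

\begin{proof}
The functions $L$ and $\E L$ have the same derivatives of order two and higher. Apply Theorem~\ref{Tmain} to $f=L_G$ and $x^*=\tilde\upsilon_G$.
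\end{proof}

\subsection{Marginals and polytopes}

Let $\mathcal M_k$ be the class of sets $\{x\colon Qx\in E\}$, where $Q$ is a $k\times d$ matrix and $E\subset\R^k$ is Borel. Thus $\Delta_{\mathcal M_k}$ is the largest total variation distance between $k$-dimensional marginals. Let $\mathcal P_K$ be the class of intersections of $K$ half-spaces. It covers simultaneous credible bands.

\begin{theorem}\label{Tmarg}
Suppose $\CC$ and $\HH$. Then
\[
\Delta_{\mathcal P_K}(\P_f,\NB)\lesssim\omega\log(2K)+e^{-\xx},\qquad
\Delta_{\mathcal M_k}(\P_f,\NB)\lesssim\omega\sqrt{k\wedge\pp}+e^{-\xx}.
\]
Under $\CC$ and $\TT3$ with $2\tau_3\rr\le c_0$,
\begin{equation}\label{marg}
\Delta_{\mathcal M_k}(\P_f,\NB)\lesssim\tau_3\,(k\wedge\pp)+e^{-\xx}.
\end{equation}
\end{theorem}

For $k=d$, bound \eqref{marg} has the order $\tau_3\pp$ found in \cite{KS}. For small $k$, the nuisance parameter affects only the condition $2\tau_3\rr\le c_0$. No orthogonality between target and nuisance is required.

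\subsection{Approximation with inexact parameters}

The moments $\bar x$ and $\Sigma$ usually have to be computed numerically. The next result identifies the error of any other Gaussian measure.

\begin{corollary}\label{Cany}
Under $\CC$ and $\HH$, every non-degenerate Gaussian measure $\ND$ satisfies
\[
\bigl|\Delta_{\QQ}(\P_f,\ND)-\TV(\NB,\ND)\bigr|\lesssim\omega+e^{-\xx}.
\]
\end{corollary}

\begin{proof}
The set on which one Gaussian density is at most another belongs to $\QQ$. Hence $\Delta_\QQ(\NB,\ND)=\TV(\NB,\ND)$. Now use \eqref{main1} and the triangle inequality.
\end{proof}

We now turn to the parameters of the Laplace approximation.

\begin{theorem}\label{TLap}
Suppose $\CC$, $\TT3$ and $\TT4$. Then
\begin{equation}\label{lap1}
\Delta_{\QQ_s}\bigl(\P_f,\ND(\bar x,D_G^{-2})\bigr)\lesssim\eta\sqrt\pp+e^{-\xx}.
\end{equation}
The same bound holds on $\QQ$ after adding $\tau_3\rr$. Further, let $\Sigma_Q=QD_G^{-2}Q^\top\ne0$ satisfy $3\|\Sigma_Q\|^2\le\|\Sigma_Q\|_\Fr^2$. Then, for $X\sim\P_f$,
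\begin{equation}\label{lap2}
\sup_{z>0}\bigl|\P(\|Q(X-x^*)\|\le z)-\P(\|QD_G^{-1}Z\|\le z)\bigr|
\lesssim\eta\sqrt\pp+\tau_3^2\pp^2\frac{\|\Sigma_Q\|}{\|\Sigma_Q\|_\Fr}+e^{-\xx}.
\end{equation}
\end{theorem}

The Wald ellipsoids correspond to $Q=D_G$. For $d\ge3$, the right-hand side of \eqref{lap2} is then of order $\eta\sqrt\pp+e^{-\xx}$, because $d\ge\pp$. The same is true for $Q=D$ if the condition on $\Sigma_Q$ holds and $\|\Sigma_Q\|_\Fr^2\gtrsim\pp$.

\subsection{Critical dimension}

Let $\tau_3\asymp n^{-1/2}$, $\tau_4\asymp n^{-1}$ and $\xx=\log n\le\pp$. The results above give the following table.
\begin{center}
\begin{tabular}{llll}
sets & Gaussian measure & error & critical $\pp$\\\hline
Borel sets & $\NB$ (Laplace: \cite{KS}) & $\pp/\sqrt n$ & $n^{1/2}$\\
Wald ellipsoids & $\ND(x^*,D_G^{-2})$ & $\pp^{3/2}/n$ & $n^{2/3}$\\
quadrics centered at $\bar x$ & $\ND(\bar x,D_G^{-2})$ & $\pp^{3/2}/n$ & $n^{2/3}$\\
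all quadrics & $\NB$ & $\sqrt{\pp/n}$ & $n$\\
quadrics centered at $\bar x$ & $\NB$ & $\pp/n$ & $n$
\end{tabular}
\end{center}
Section~\ref{Sex} shows that no entry of the last column can be increased. It also shows that the errors in rows one and four cannot be improved by any Gaussian measure, and that the error in row five is attained. These statements concern posterior probabilities. We make no claim about frequentist coverage.

\begin{remark}\label{Rone}
Let $\psi\not\equiv0$ be a fixed smooth function on $\R$ with compact support and small $C^2$ norm, and let $\chi$ be the cut-off of Section~\ref{Sloc}. Put $\delta(x)=\psi(x_1)\{1-\chi(4x/\sqrt d)\}$ and $f(x)=-\|x\|^2/2-\delta(x)$. This function is concave, with $x^*=0$ and $D=D_G=I$. Moreover,
\[
|\delta(x)|+|\langle\nabla\delta(x),x\rangle|\lesssim1(\|x\|\ge\sqrt d/4)\lesssim d^{-3/2}\|x\|^3 .
\]
So condition $(\mathcal T_3)$ of \cite{Sp22} holds at the single point $x^*$ with $n\asymp\pp^3$. Yet, as $d\to\infty$, the law of $x_1$ tends to the non-Gaussian law with density proportional to $e^{-t^2/2-\psi(t)}$. Under a one-point condition, the requirement $\pp^3\ll n$ is therefore necessary even for half-spaces.
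\end{remark}

\section{Examples and lower bounds}\label{Sex}

\subsection{Logistic regression}

Let $L(\upsilon)=\sum_{i=1}^n\{Y_i\langle\Psi_i,\upsilon\rangle-\phi(\langle\Psi_i,\upsilon\rangle)\}$ with $\phi(t)=\log(1+e^t)$ and i.i.d.\ $\Psi_i\sim\ND(0,I_d)$. Here $\HH$ can be checked directly for all $d\ll n$.

\begin{theorem}
For each $R\ge1$ there is $C_R$ such that the following holds with probability at least $1-e^{-\xx}$ over the design. For all labels and all $G^2\ge0$ with $\|\tilde\upsilon_G\|\le R$, the posterior $\Pi$ satisfies
\[
\Delta_\QQ(\Pi,\NB)\le C_R\bigl(\sqrt{(d+\xx)/n}+e^{-\xx}\bigr).
\]
\end{theorem}

\begin{proof}
Put $d'=d+\xx$. We may assume that $d'/n$ is small. With probability at least $1-2e^{-z^2/2}$, the singular values of an $m\times d$ Gaussian matrix lie between $\sqrt m-\sqrt d-z$ and $\sqrt m+\sqrt d+z$; see \cite{DS}. By a union bound, with probability at least $1-e^{-\xx}$, all unit vectors $v$ and all index sets $J$ of size $m\ge1$ satisfy
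\begin{equation}\label{design}
\sum_{i\le n}\langle\Psi_i,v\rangle^2\ge n/2,\qquad\sum_{i\in J}\langle\Psi_i,v\rangle^2\lesssim d'+m\log(en/m).
\end{equation}
At most $Cn/K^2$ indices have $|\langle\Psi_i,\tilde\upsilon_G\rangle|>KR$. For a large absolute constant $K$, they contribute at most $n/4$ to the first sum. Hence $D^2=-\nabla^2L(\tilde\upsilon_G)\ge c_RnI$, and $\|u\|\le C_R\sqrt{d'/n}$ on $\mathcal U$.

Since $|\phi''(t+s)-\phi''(t)|\le1\wedge|s|$, it remains to bound $\sum_i\langle\Psi_i,v\rangle^2(1\wedge|\langle\Psi_i,u\rangle|)$. Order the indices so that $|\langle\Psi_i,u\rangle|$ decreases. By \eqref{design}, the indices $i\le d'$ contribute $\lesssim d'\log(en/d')\lesssim\sqrt{d'n}$. For $i>d'$ in the block $2^{-j-1}n<i\le2^{-j}n$, \eqref{design} gives $|\langle\Psi_i,u\rangle|\lesssim\|u\|\sqrt{j+1}$. So this block contributes $\lesssim n\|u\|2^{-j}(j+1)^{3/2}$. Summing over $j$ yields $\omega\le C_R\sqrt{d'/n}$, and \eqref{main1} applies.
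\end{proof}

\subsection{Linear regression with unknown variance}

Let $Y\sim\ND(\Psi\theta,\sigma^2I_n)$ with a design of full rank $p<n$. We use the canonical parameter $(\sigma^{-2},\sigma^{-2}\theta)$ and a flat prior. This is an SLS model with $D=D_G$ and $\pp=p+1$. Let $\hat\theta$ and $\hat\sigma^2$ be the maximum likelihood estimates. In the linear coordinates $s=\hat\sigma^2\sigma^{-2}$ and $z=\hat\sigma\sigma^{-2}(\Psi^\top\Psi)^{1/2}(\theta-\hat\theta)$, the log-posterior is
\[
f(s,z)=\frac n2(\log s-s)-\frac{\|z\|^2}{2s},\qquad s>0 .
\]
It is concave, with $x^*=(1,0)$ and $D^2=\mathrm{diag}(n/2,I_p)$. Direct differentiation gives $\tau_3\lesssim n^{-1/2}$ and $\tau_4\lesssim n^{-1}$ for $\rr\le\sqrt n/8$.

\begin{theorem}\label{Tlow}
There are absolute constants $p_0$ and $c$ such that, for $p_0\le p\le cn$:
\begin{itemize}
\item[(a)] every Gaussian measure $\ND$ has $|\P_f(E)-\ND(E)|\ge c\sqrt{p/n}$ for some ellipsoid $E$;
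\item[(b)] $\Delta_{\QQ_s}(\P_f,\NB)\ge c\,p/n$.
\end{itemize}
Moreover, if $n\to\infty$ and $p^{3/2}/n\to b\in(0,\infty)$, then the left-hand sides of \eqref{lap1} and of \eqref{lap2} with $Q=D_G$ do not tend to zero.
\end{theorem}

\begin{proof}
Under $\P_f$, the variable $s$ has the gamma law with shape $a=(n+p)/2+1$ and rate $n/2$, and $z=\sqrt s\,Z$ with $Z$ independent of $s$. Put $u=\sqrt a\,(s/\E s-1)$ and $\zeta=z/\sqrt{\E s}$. The vector $X=(u,\zeta)$ is centered with identity covariance. With $\rho=\sqrt{p/(2a)}\le1/4$,
\[
v:=\frac{\|\zeta\|^2-p}{\sqrt{2p}}=v_0+\rho u+\frac{uv_0}{\sqrt a},\qquad v_0=\frac{\|Z\|^2-p}{\sqrt{2p}} .
\]

(a) Let $E=\{u+v<1\}$, so that $-E=\{-u+v<1\}$. Condition on $v_0$, discard the event $|v_0|>\sqrt a/4$, and apply the Berry--Esseen theorem to $u$. The derivative of $\Phi(y/(1+t))$ in $t$ is bounded uniformly in $y$ and $|t|\le1/2$. Hence
\[
\P(X\in\pm E)=\psi_p(\pm\rho)+O(n^{-1/2}),\qquad\psi_p(t)=\E\,\Phi\Bigl(\frac{1-v_0}{1+t}\Bigr).
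\]
As $p\to\infty$, the derivative $\psi_p'(t)$ tends to $\frac{d}{dt}\Phi(\{1+(1+t)^2\}^{-1/2})<0$, uniformly in $|t|\le1/4$. Therefore
\begin{equation}\label{asym}
\P(X\in-E)-\P(X\in E)\ge c\rho-Cn^{-1/2}.
\end{equation}

Let $\ND$ have mean $m$ in these coordinates, and let $\Delta$ be its maximal error on ellipsoids. We may assume $\Delta\le1/8$. Open half-spaces, $E$ and $2m-E$ are increasing unions of ellipsoids, so the error on them is also at most $\Delta$.

Apply \eqref{marg} with $k=1$ and $\xx=\log n$ to the half-space $\{\langle m,x-m\rangle<0\}$. This gives $\Phi(\|m\|)-1/2\le\Delta+Cn^{-1/2}$, and so $\|m\|\lesssim\Delta+n^{-1/2}$. Since $\ND(E)=\ND(2m-E)$, we have $|\P(X\in E)-\P(X\in2m-E)|\le2\Delta$. By Proposition~\ref{Ploc} and \eqref{shift} below, $|\P(X\in2m-E)-\P(X\in-E)|\lesssim\|m\|+1/n$. Together with \eqref{asym}, this yields $\rho\lesssim\Delta+n^{-1/2}$. For $p_0$ large, (a) follows.

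(b) The set $\{v\le1\}$ belongs to $\QQ_s$. Its $\NB$-measure is $F_p(1)$, where $F_p$ is the distribution function of $v_0$. Its posterior probability is
\[
\E F_p\bigl(1-(\rho+a^{-1/2})\tilde u\bigr),\qquad\tilde u=\sqrt a\,(1-\E s/s).
\]
Inverse gamma moments give $\E\tilde u=-\sqrt a/(a-1)$, $\E\tilde u^2=1+O(1/n)$ and $\E|\tilde u|^3\lesssim1$. The first three derivatives of $F_p$ converge uniformly to those of $\Phi$. By Taylor's formula, the two probabilities differ by $F_p''(1)\rho^2/2+O(\rho n^{-1/2}+\rho^3)$. As $\Phi''(1)\ne0$, (b) follows for $p_0$ large and $c$ small.

Finally, $s=1+p/n+O_P(n^{-1/2})$. If $p^{3/2}/n\to b$, then
\[
\tfrac n2(s-1)^2=\frac{p^2}{2n}+o_P(\sqrt p),\qquad\|z\|^2=\|Z\|^2+\frac{p^2}n+o_P(\sqrt p).
\]
So the posterior law of $(\|D(x-x_0)\|^2-p)/\sqrt{2p}$ tends to $\ND(3b/\sqrt8,1)$ for $x_0=x^*$, and to $\ND(b/\sqrt2,1)$ for $x_0=\bar x$. Under $\ND(x_0,D^{-2})$ the limit is $\ND(0,1)$.
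\end{proof}

\subsection{Cubic sets}

The next example shows that degree two is the limit of Theorem~\ref{Tmain} and that \eqref{marg} is sharp. It extends the necessity of $d^2\ll n$, proved in \cite{K23a} for the Laplace approximation, to all Gaussian measures.

\begin{theorem}
Let $d=3m$ be large and $0<\tau\le c/d$. There is a function $f$ on $\R^d$ satisfying $\CC$ and $\TT3$ with $D=D_G=I$ and $\tau_3\lesssim\tau$, and there is a cubic form $P$, such that
\[
\P_f(P<0)-\NB(P<0)\gtrsim\tau d,\qquad\inf_{\ND\text{ Gaussian}}\TV(\P_f,\ND)\gtrsim\tau d .
\]
\end{theorem}

\begin{proof}
Hoeffding's inequality and a net argument provide signs $\varepsilon_{ijl}$, $i,j,l\le m$, whose trilinear form has norm $\lesssim\sqrt m$. Put
\[
P(x)=m^{-1/2}\sum_{i,j,l}\varepsilon_{ijl}\,x_ix_{m+j}x_{2m+l},\qquad\delta(x)=\tau P(x)\,\chi\bigl(x/(2\sqrt d)\bigr),
\]
and $f(x)=-\|x\|^2/2-\delta(x)$. Then $\|\nabla^j\delta\|\lesssim\tau d^{(3-j)/2}$ everywhere for $j=1,2,3$. In particular, $\CC$ holds, and $\HH$ holds for every $\xx$ with $\omega\lesssim\tau\sqrt d$.

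The function $f$ is invariant under a change of sign of any two blocks of coordinates. Hence $\bar x=0$ and $\NB(P<0)=1/2$. We have $\E P(Z)^2=m^2$, and the moments of a Gaussian polynomial of degree three are equivalent. Since $\P(\|Z\|>2\sqrt d)\le e^{-d/2}$, this gives $\E|\delta(Z)|\gtrsim\tau d$. The function $\delta$ is odd and $O(1)$-Lipschitz, so $\E\cosh\delta(Z)\lesssim1$. Thus
\[
\P_f(P<0)-\P_f(P>0)=\frac{\E\sinh|\delta(Z)|}{\E\cosh\delta(Z)}\gtrsim\tau d .
\]
This is the first claim. Corollary~\ref{Cany} with $\xx\to\infty$ gives $\TV(\P_f,\NB)\le2\TV(\P_f,\ND)+C\tau\sqrt d$, and the second claim follows.
\end{proof}

\section{Tools and proofs}\label{Sproofs}

For a random scalar, vector or matrix $V$, write $\|V\|_s=(\E\|V\|^s)^{1/s}$.

\subsection{Some known facts}

\begin{description}
\item[(F1)] (Caffarelli \cite{Ca}; see \cite[Theorem 1]{CP}, applied in both directions.) Let $\mu\propto e^{-W}$ with $\|\nabla^2W-I\|\le\epsilon\le1/2$. The optimal transport map $T$ from $\gamma$ to $\mu$ for the quadratic cost is Lipschitz, and $(1+\epsilon)^{-1/2}I\le\nabla T\le(1-\epsilon)^{-1/2}I$ a.e. In particular, $\|\nabla T-I\|\le\epsilon$.
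\item[(F2)] (See \cite{Pi,BGL}.) For a locally Lipschitz function $F$ of $Z$ and $s\ge2$, $\|F-\E F\|_s\le C_s\|\nabla F\|_s$. If $F$ is real and $1$-Lipschitz, then $\P(F-\E F\ge z)\le e^{-z^2/2}$. A measure $\propto e^{-V}$ with $\nabla^2V\ge\lambda I$ has Poincar\'e constant at most $1/\lambda$. The quadratic Wasserstein distance satisfies $\mathcal W_2^2(\nu,\gamma)\le\E_\nu\|\nabla\log(d\nu/d\gamma)\|^2$.
\item[(F3)] (Carbery and Wright \cite{CW}.) For a log-concave probability measure $P$ and a polynomial $q$ of degree at most two, $P(|q|\le z)\lesssim(z/\|q\|_{L^2(P)})^{1/2}$. Also, a log-concave density on $\R$ with unit variance is bounded by $1$; see \cite[Lemma 5.5]{LV}.
\item[(F4)] (Nazarov's inequality; see \cite{CCK}.) For unit vectors $e_1,\dots,e_K$ and real $z_1,\dots,z_K$, the function $s\mapsto\P(\langle e_j,Z\rangle\le z_j+s\text{ for all }j)$ is $(\sqrt{2\log K}+2)$-Lipschitz.
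\item[(F5)] By Pinsker's inequality, $\TV(\ND(m,\Sigma'),\gamma)\lesssim\|m\|+\|\Sigma'-I\|_\Fr$. If $\xi\sim\ND(0,\Sigma')$ and $3\|\Sigma'\|^2\le\|\Sigma'\|_\Fr^2$, then $|\P(\|\xi+a\|\le z)-\P(\|\xi\|\le z)|\lesssim\|a\|^2/\|\Sigma'\|_\Fr$; see \cite{GNSU}.
\item[(F6)] (Fourier inversion.) A finite signed measure $\kappa$ on $\R$ with no atoms and total mass zero satisfies $\sup_z|\kappa((-\infty,z])|\le\pi^{-1}\int_0^\infty|\hat\kappa(s)|\,ds/s$.
\end{description}

\subsection{Localization}\label{Sloc}

Change variables so that $x^*=0$ and $D_G=I$. Then $D$ is replaced by $A=DD_G^{-1}$, where $\|A\|\le1$ and $\|A\|_\Fr^2\le\pp$. Write $f(0)-f(x)=\|x\|^2/2+\delta_0(x)$.

Fix a smooth radial function $\chi$ with values in $[0,1]$, equal to $1$ for $\|x\|\le1$ and to $0$ for $\|x\|\ge2$. Its first three derivatives have norm $\lesssim1$. Define
\[
\delta(x)=\delta_0(x)\chi(Ax/\rr),\qquad V(x)=\|x\|^2/2+\delta(x),\qquad\nu\propto e^{-V},
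\]
with $\delta(x)=0$ for $\|Ax\|\ge2\rr$. Let $m_\nu$ and $\Sigma_\nu$ be the mean and covariance of $\nu$. Let $\mu\propto e^{-W}$ be the image of $\nu$ under $x\mapsto\Sigma_\nu^{-1/2}(x-m_\nu)$, and put $w(x)=\nabla W(x)-x$.

\begin{proposition}\label{Ploc}
Suppose $\CC$ and $\HH$ with $\omega\le c_0$.
\begin{itemize}
\item[(a)] $I/2\le\Sigma_\nu\le2I$, and $\|\nabla^2W-I\|\le\epsilon$ for some $\epsilon\le1/2$ with $\epsilon\lesssim\omega$. Also $\E_\mu\|w\|^2\lesssim\omega^2\pp$.
\item[(b)] $\TV(\P_f,\nu)+\|\bar x-m_\nu\|+\TV(\NB,\ND(m_\nu,\Sigma_\nu))\lesssim e^{-\xx}$.
\item[(c)] Under $\TT3$, $\|\nabla^3W\|\lesssim\tau_3$ and $\|m_\nu\|+(\E_\mu\|w\|^2)^{1/2}\lesssim\tau_3\pp$.
\item[(d)] Under $\TT3$ and $\TT4$, $\|\nabla^2W(x)+\nabla^2W(-x)-2I\|\lesssim\eta$ for all $x$, and $\|\Sigma_\nu-I\|_\Fr\lesssim\eta\sqrt\pp$.
\end{itemize}
\end{proposition}

\begin{proof}
For a multilinear form $H$, let $|H|_A$ be its norm with respect to $v\mapsto\|Av\|$. Then $\|H\|\le|H|_A$. A symmetric matrix $H$ also satisfies $\|H\|_\Fr\le|H|_A\sqrt\pp$ and $\tr H\le|H|_A\,\pp$.

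On the set $\|Ax\|\le2\rr$, Taylor's formula gives $|\nabla^j\delta_0|_A\le\omega(2\rr)^{2-j}$ for $j\le2$. Under $\TT3$, it gives $|\nabla^j\delta_0|_A\le\tau_3(2\rr)^{3-j}$ for $j\le3$. Under $\TT4$, the even part of $\delta_0$ obeys the same bound with $\tau_4(2\rr)^{4-j}$. By the product rule, under the respective conditions and for all $x$,
\begin{equation}\label{cut}
|\nabla^2\delta|_A\le\omega_1:=C\omega\le\tfrac15,\qquad|\nabla^3\delta|_A\lesssim\tau_3,\qquad|\nabla^2\delta(x)+\nabla^2\delta(-x)|_A\lesssim\tau_4\rr^2 .
\end{equation}

(a) Put $\varrho=\nabla V-\Sigma_\nu^{-1}(x-m_\nu)$. Integration by parts shows that $\varrho$ is orthogonal to all affine functions in $L^2(\nu)$, and that
\begin{equation}\label{fisher}
I+\E_\nu\nabla^2\delta=\E_\nu\nabla V\nabla V^\top=\Sigma_\nu^{-1}+\E_\nu\varrho\varrho^\top .
\end{equation}
Thus $\varrho$ is the residual of $\nabla\delta$ after projection on the affine functions. By the Poincar\'e inequality, $\E_\nu\langle\varrho,v\rangle^2\le\Var_\nu\langle\nabla\delta,v\rangle\le2\omega_1^2\|Av\|^2$. Identity \eqref{fisher} and the Poincar\'e inequality give $(1+\omega_1)^{-1}I\le\Sigma_\nu\le(1-\omega_1)^{-1}I$. In corresponding points, $\nabla^2W=\Sigma_\nu^{1/2}\nabla^2V\,\Sigma_\nu^{1/2}$ and $w=\Sigma_\nu^{1/2}\varrho$. So (a) holds with $\epsilon=2\omega_1/(1-\omega_1)$.

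(b) The tail estimate follows the convexity argument of \cite{Sp22,KS}. The function $\delta_0(x)+\|Ax\|^2/2$ is convex, vanishes at $0$, and is at least $3\rr^2/8$ where $\|Ax\|=\rr$. So it is at least $3\rr\|Ax\|/8$ where $\|Ax\|\ge\rr$. By (F2), $\P(\|AZ\|>z)\le e^{-(z-\sqrt\pp)^2/2}$ for $z\ge\sqrt\pp$. With $z_j=\rr+j$ and $1+\sqrt\pp\le\rr/8$, we obtain
\[
\E e^{-\delta_0(Z)}1(\|AZ\|>\rr)\le\sum_{j\ge0}\exp\Bigl\{\frac{(z_j+1)^2}2-\frac{3\rr z_j}8-\frac{(z_j-\sqrt\pp)^2}2\Bigr\}\le2e^{-\pp/2-\rr^2/4}.
\]
The event $\|AZ\|^2\le2\pp$ has probability at least $1/2$, so $\E e^{-\delta_0(Z)}\ge e^{-\omega\pp}/2$. Therefore $\P_f(\|Ax\|>\rr)\le4e^{-\rr^2/4}$. By \eqref{cut}, the same argument applies to $\nu$. The two measures have the same conditional law on $\{\|Ax\|\le\rr\}$. Hence $\TV(\P_f,\nu)\le4e^{-\rr^2/4}\le e^{-2\xx}$.

Let $q$ be a polynomial of degree at most two with $\E_\nu q=0$ and $\E_\nu q^2\le1$. Then $\P_f(|q|\le2)\ge3/4-e^{-2}\ge1/2$, and (F3) gives $\E_fq^2\lesssim1$. A maximal coupling and the Cauchy--Schwarz inequality now yield $|\E_fq|\lesssim e^{-\xx}$. By the Poincar\'e inequality for $\nu$, this applies up to a constant to
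\[
\langle a,x-m_\nu\rangle,\quad\|a\|=1,\qquad\text{and}\qquad\langle M(x-m_\nu),x-m_\nu\rangle-\tr(M\Sigma_\nu),\quad\|M\|_\Fr=1 .
\]
So $\|\bar x-m_\nu\|+\|\Sigma-\Sigma_\nu\|_\Fr\lesssim e^{-\xx}$, and (F5) completes (b).

(c) The first claim follows from \eqref{cut}. Integration by parts gives $\E_\nu\langle\nabla V,A^\top Ax\rangle\le\pp$. Also $|\langle\nabla\delta,A^\top Ax\rangle|\le\omega_1\|Ax\|^2$. Hence $\E_\nu\|Ax\|^2\le2\pp$, and $\E_\nu\|Ax\|^4\lesssim\pp^2$ by the Poincar\'e inequality. Since $\|\nabla\delta\|\lesssim\tau_3\|Ax\|^2$, we get $\E_\nu\|\nabla\delta\|^2\lesssim\tau_3^2\pp^2$. This bounds $\E_\mu\|w\|^2$. By (F2), it also gives $\|m_\nu\|\le\mathcal W_2(\nu,\gamma)\lesssim\tau_3\pp$.

(d) By \eqref{cut} and the symmetry of $\gamma$,
\[
|\E_\nu\nabla^2\delta|_A\lesssim|\E_\gamma\nabla^2\delta|_A+\tau_3\mathcal W_2(\nu,\gamma)\lesssim\eta .
\]
As $\omega_1^2\lesssim\eta$, identity \eqref{fisher} yields $|\Sigma_\nu^{-1}-I|_A\lesssim\eta$. Hence $\|\Sigma_\nu-I\|\lesssim\eta$ and $\|\Sigma_\nu-I\|_\Fr\lesssim\eta\sqrt\pp$. Finally, \eqref{cut} gives
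\[
\|\nabla^2\delta(m_\nu+y)+\nabla^2\delta(m_\nu-y)\|\lesssim\tau_4\rr^2+\tau_3\|m_\nu\|\lesssim\eta ,
\]
and the claim about $\nabla^2W$ follows.
\end{proof}

\subsection{Interpolation}

From now on, $\mu\propto e^{-W}$ is centered, has identity covariance, and satisfies $\|\nabla^2W-I\|\le\epsilon\le1/2$. We realize it as the law of $X=T(Z)$ with $T$ from (F1). Then the moment and concentration inequalities in (F2) hold for functions of $X$, up to absolute constants. The field $w$ is $\epsilon$-Lipschitz, and integration by parts gives
\begin{equation}\label{orth}
\E w(X)=0,\qquad\E w(X)X^\top=0 .
\end{equation}
For a Borel set $E$ and a vector $a$, differentiation of the density gives
\begin{equation}\label{shift}
\frac d{ds}\mu(E+sa)=-\E\bigl\{\langle a,X+w(X)\rangle1(X\in E+sa)\bigr\}=O(\|a\|).
\end{equation}

For a bounded measurable $g$ and $t\in(0,1)$, define $g_t(x)=\E g(\sqrt{1-t}\,x+\sqrt t\,Z)$. It solves $2(1-t)\partial_tg_t=\tr\nabla^2g_t-\langle x,\nabla g_t\rangle$. Moreover, $\E\tr\nabla^2g_t(X)=\E\langle\nabla W(X),\nabla g_t(X)\rangle$. Integration in $t$ yields
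\begin{equation}\label{stein}
\E g(Z)-\E g(X)=\int_0^1\frac{\E\langle w(X),\nabla g_t(X)\rangle}{2(1-t)}\,dt .
\end{equation}

\begin{lemma}\label{Lbil}
Let $s\in\{2,4,8\}$. Let $V$ and $V'$ be centered random vectors that are Lipschitz functions of $Z$, with $\|\nabla V\|_{2s}\le\ell$ and $\|\nabla V'\|_{2s}\le\ell'$. For $\alpha\in\mathbb C^d$, put $\alpha V=(\alpha_jV_j)_j$ and $F=\sum_j\alpha_jV_jV_j'$. Then
\[
\|\alpha V\|_{2s}\lesssim\ell\|\alpha\|,\qquad\|F-\E F\|_s+\|\nabla F\|_s\lesssim\ell\ell'\|\alpha\| .
\]
\end{lemma}

\begin{proof}
By (F2), $\|\alpha V\|_{2s}^2\le\sum_j|\alpha_j|^2\|V_j\|_{2s}^2\lesssim\ell^2\|\alpha\|^2$. Pointwise, $\|\nabla F\|\le\|\nabla V\|\,\|\alpha V'\|+\|\nabla V'\|\,\|\alpha V\|$. Apply H\"older's inequality and (F2).
\end{proof}

\subsection{Characteristic functions of quadratic polynomials}

Our assumptions are invariant under rotations, so it suffices to consider
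\[
q(x)=\sum_j(\lambda_jx_j^2/2+b_jx_j),\qquad\sigma^2=\sum_j(\lambda_j^2+b_j^2)>0 .
\]
Fix $t\in(0,1)$ and let $h=(e^{iq})_t$. Gaussian integration gives, with $y=\sqrt{1-t}\,x$,
\[
h(x)=e^{iq(y)}\prod_j(1-it\lambda_j)^{-1/2}\exp\Bigl\{-\frac{t(\lambda_jy_j+b_j)^2}{2(1-it\lambda_j)}\Bigr\}.
\]
Define the affine field $\xi$ and the coefficients $\alpha_j$ by
\[
\xi_j(x)=\frac{\sqrt{1-t}\,\lambda_jx_j+b_j}{1-it\lambda_j},\qquad\alpha_j=\frac{\sqrt{1-t}\,\lambda_j}{1-it\lambda_j}.
\]
Then
\begin{equation}\label{hform}
\nabla h=i\sqrt{1-t}\,\xi h,\qquad|h|=e^{-t\|\xi\|^2/2}\prod_j(1+t^2\lambda_j^2)^{-1/4}.
\end{equation}
With $S=\sum_jw_j\xi_j$ and $I_t=\E S(X)h(X)$, identity \eqref{stein} becomes
\begin{equation}\label{cf}
\mathcal D(q):=\E e^{iq(Z)}-\E e^{iq(X)}=\frac i2\int_0^1\frac{I_t\,dt}{\sqrt{1-t}} .
\end{equation}
By \eqref{orth}, each summand $w_j\xi_j$ of $S$ is centered.

Below, functions without an argument are evaluated at $X$. Put
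\[
a_j=t|\alpha_j|^2,\qquad\theta=\sum_j\frac{t\,\E|\xi_j|^2}{1+a_j},\qquad J=\{j\colon a_j>1\},\qquad\varkappa_t=\{t(1-t)\sigma^2\}^{-1/8}.
\]
Since $\E|\xi_j|^2\ge|\alpha_j|^2$ and $|\alpha_j|\le1/t$, we have
\begin{equation}\label{theta}
|J|\le2\theta,\qquad t\sum_{j\notin J}\E|\xi_j|^2\le2\theta,\qquad\|\alpha\|^2\le2\theta/t^2 .
\end{equation}

\begin{lemma}\label{Ldamp}
Every random variable $\rho$ satisfies
\[
\E\bigl\{|\rho|\,(1+t\|\xi\|^2)\,|h|\bigr\}\lesssim\frac{\|\rho\|_2}{1+\theta}\,\varkappa_t .
\]
\end{lemma}

\begin{proof}
Let $H=\E e^{-t\|\xi\|^2/2}$, $\lambda=\max_j|\lambda_j|$ and $a=\max_ja_j$. By \eqref{hform} and the Cauchy--Schwarz inequality, the left-hand side is $\lesssim\|\rho\|_2(1+t^2\lambda^2)^{-1/4}H^{1/2}$.

The function $\{\sum_jt|\xi_j|^2/(1+a_j)\}^{1/2}$ is $1$-Lipschitz, has second moment $\theta$, and is at most $\sqrt t\,\|\xi\|$. Concentration therefore gives $H\lesssim e^{-c\theta}$. Next, keep only the coordinate with $a_j=a$. Its density is bounded by (F3), so $H\lesssim(1+a)^{-1/2}$. The two bounds together give $H^{1/2}\lesssim e^{-c\theta/4}(1+a)^{-1/8}$. It remains to note that
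\[
\theta(1+a)(1+t^2\lambda^2)\ge t(1-t)\sigma^2 .\qedhere
\]
\end{proof}

\begin{proposition}\label{Pfirst}
For every $E\in\QQ$ and every unit vector $e$,
\[
|\mu(E)-\gamma(E)|\lesssim\epsilon,\qquad\Bigl|\int_E\langle e,x\rangle\,d(\mu-\gamma)\Bigr|\lesssim\epsilon .
\]
\end{proposition}

\begin{proof}
Split $S$ according to $J$ and put
\[
\rho_1=\epsilon^{-1}\Bigl\{\|w_J\|+\sqrt t\,\Bigl|\sum_{j\notin J}w_j\xi_j\Bigr|\Bigr\},
\]
where $w_J=(w_j)_{j\in J}$. Lemma~\ref{Lbil} and \eqref{theta} apply to these terms. The part of $\sum_{j\notin J}w_j\xi_j$ that comes from the $b_j$ is a centered Lipschitz function and is covered by (F2). We obtain
\begin{equation}\label{Sbound}
|S|\le\epsilon\,t^{-1/2}\rho_1(1+t\|\xi\|^2)^{1/2},\qquad\|\rho_1\|_4\lesssim\sqrt\theta .
\end{equation}
Lemma~\ref{Ldamp} yields $|I_t|\lesssim\epsilon t^{-1/2}\varkappa_t$. Without the splitting, Lemma~\ref{Lbil} gives $|I_t|\le\|S\|_2\lesssim\epsilon\sigma$. The function $\{t(1-t)\}^{-5/8}$ is integrable, so \eqref{cf} implies
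\begin{equation}\label{cf1}
|\mathcal D(q)|\lesssim\epsilon\,(\sigma\wedge\sigma^{-1/4}).
\end{equation}
Replacing $q$ by $sq$ multiplies $\sigma$ by $s$. Hence $\int_0^\infty|\mathcal D(sq)|\,ds/s\lesssim\epsilon$, and (F6) gives the first claim.

For the second claim, differentiate \eqref{cf} with respect to $b$ in the direction $e$. The derivative of the left-hand side is $i\int\langle e,x\rangle e^{iq}\,d(\gamma-\mu)$. The derivative of $I_t$ is
\[
\E\Bigl\{\Bigl(S'+iS\sum_je_j\bigl(\sqrt{1-t}\,X_j+it\xi_j\bigr)\Bigr)h\Bigr\},\qquad S'=\sum_j\frac{e_jw_j}{1-it\lambda_j}.
\]
Here $S'$ is centered and $\|S'\|_2\lesssim\epsilon$. By \eqref{Sbound} and Lemma~\ref{Ldamp}, this derivative is $O(\epsilon t^{-1/2}\varkappa_t)$. For $\sigma\le1$ it is $O(\epsilon\sigma)$, because $\|h-\E h\|_2\lesssim\|\xi\|_2\le\sigma$ and $\|S\|_2\lesssim\epsilon\sigma$. So the derivative of $\mathcal D(q)$ also satisfies \eqref{cf1}, and (F6) applies again.
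\end{proof}

\subsection{Centered quadrics}

\begin{proposition}\label{Psecond}
Suppose the conditions of Proposition~\ref{Ploc}(d). For a symmetric matrix $M$ and $a\in\R^d$, the set $E=\{x\colon\langle M(x-a),x-a\rangle\le z\}$ satisfies
\[
|\mu(E)-\gamma(E)|\lesssim\eta+\epsilon\|a\| .
\]
\end{proposition}

\begin{proof}
Apply \eqref{shift} to $\mu$ and to $\gamma$, and use the second claim of Proposition~\ref{Pfirst}. This shows that a shift of $E$ by $a$ changes $\mu(E)-\gamma(E)$ by $O(\epsilon\|a\|)$. So let $a=0$, that is, $b=0$. By (F6), it suffices to prove
\begin{equation}\label{cf2}
|\mathcal D(q)|\lesssim\eta\,(\sigma\wedge\sigma^{-1/640}).
\end{equation}
Recall that $\epsilon^2\lesssim\eta$.

\emph{Step 1. Reflection.} Put $Y=T(-Z)$ and $U=X+Y$. The pair $(X,Y)$ is exchangeable. By (F1), $U$ is a centered $2\epsilon$-Lipschitz function of $Z$. The optimality of $T$ and (F2) give $\|U\|_2\le2\mathcal W_2(\mu,\gamma)\le2\|w\|_2$. Hence $\|U\|_4\lesssim\tau_3\pp+\epsilon$.

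The centered vector $w(X)-w(Y)$ has the Jacobian $\nabla w(X)\nabla T(Z)+\nabla w(Y)\nabla T(-Z)$. Its norm is at most
\[
\|\nabla w(X)+\nabla w(-X)\|+\|\nabla w(Y)-\nabla w(-X)\|+2\epsilon^2\lesssim\eta+\tau_3\|U\|,
\]
which is $O(\eta)$ in $L^4$. Consider the centered variable
\[
R=S(X)+S(Y)=\sum_j\alpha_j\{w_j(X)-w_j(Y)\}X_j+\sum_j\alpha_jw_j(Y)U_j .
\]
Lemma~\ref{Lbil} gives
\begin{equation}\label{Rbound}
\|R\|_2\lesssim\eta\|\alpha\| .
\end{equation}

Since $b=0$, we have $h=h(0)e^{iq_t}$, where $q_t(x)=\sum_j\beta_jx_j^2/2$ and $\beta_j=\sqrt{1-t}\,\alpha_j$. Here $|h(0)|\le1$ and $\operatorname{Im}\beta_j\ge0$. Put
\[
\Gamma=q_t(X)-q_t(Y)=\tfrac12\sum_j\beta_jU_j(X_j-Y_j).
\]
Each summand is centered. By Lemma~\ref{Lbil}, the variables $S$, $\nabla S$, $\Gamma$ and $\nabla\Gamma$ are $O(\epsilon\sigma)$ in $L^8$. Further,
\begin{align}
2I_t&=\E\Xi,\qquad\Xi=S(X)h(X)+S(Y)h(Y)=Rh(Y)+S(X)\{h(X)-h(Y)\},\label{Xi}\\
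h(X)-h(Y)&=i\,h(0)\,\Gamma\int_0^1e^{i\{sq_t(X)+(1-s)q_t(Y)\}}\,ds .\label{hdiff}
\end{align}
Thus $|I_t|\lesssim\eta\sigma+\epsilon^2\sigma^2$, which proves \eqref{cf2} for $\sigma\le2$. For $\sigma\ge\epsilon^{-8}$, bound \eqref{cf1} gives $|\mathcal D(q)|\lesssim\epsilon^2\sigma^{-1/8}$. It remains to treat $2\le\sigma\le\epsilon^{-8}$. Put
\[
\Lambda=\sigma^{1/80},\qquad t_0=\Lambda\sigma^{-2}\le1/2 .
\]
Note that $\epsilon\le\Lambda^{-10}$.

\emph{Step 2. The range $t\ge t_0$.} The variable $\Xi$ is symmetric in $(X,Y)$. So $\E|\Xi|$ is at most twice its part on the event $|h(X)|\ge|h(Y)|$. On this event, \eqref{Xi} and \eqref{hdiff} give
\[
|\Xi|\le\bigl\{|R|+|S(X)|\,(|\Gamma|\wedge2)\bigr\}\,|h(X)| .
\]
By \eqref{Rbound}, \eqref{theta} and Lemma~\ref{Ldamp}, the first term has expectation $\lesssim\eta t^{-1}\varkappa_t$.

For the second term, let $\Gamma'$ be the part of $\Gamma$ with $j\notin J$. Using $X-Y=2X-U$ and $|\beta_j|\le1/t$, we get
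\[
|\Gamma|\le|\Gamma'|+\|U_J\|\,\|\xi\|+\|U_J\|^2/(2t).
\]
Since $y\wedge2\le\sqrt{2y}$, it follows that
\[
|\Gamma|\wedge2\le\epsilon\,t^{-1/2}\rho_2(1+t\|\xi\|^2)^{1/2},\qquad\rho_2=\epsilon^{-1}\bigl(\sqrt t\,|\Gamma'|+2\|U_J\|\bigr).
\]
Lemma~\ref{Lbil} and \eqref{theta} give $\|\rho_2\|_4\lesssim\sqrt\theta$. By \eqref{Sbound} and Lemma~\ref{Ldamp} with $\rho=\rho_1\rho_2$, the second term has expectation $\lesssim\epsilon^2t^{-1}\varkappa_t$. Therefore
\[
\int_{t_0}^1\frac{|I_t|\,dt}{\sqrt{1-t}}\lesssim\eta\,(t_0\sigma^2)^{-1/8}=\eta\Lambda^{-1/8}.
\]

\emph{Step 3. The range $t\le t_0$.} Here we use the oscillation of $e^{iq(Z)}$. By \eqref{hdiff},
\[
\E S(X)\{h(X)-h(Y)\}=i\,h(0)\int_0^1\E\{Fe^{iq(Z)}\}\,ds,
\]
where $F=S(X)\Gamma e^{i\Theta}$ and $\Theta=sq_t(X)+(1-s)q_t(Y)-q(Z)$. Note that $\operatorname{Im}\Theta\ge0$.

With coordinatewise products, the gradient of $q_t(X)-q(Z)$ with respect to $Z$ is
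\[
(\nabla T-I)\beta X+\beta(X-Z)+(\beta-\lambda)Z .
\]
We have $|\beta_j-\lambda_j|\le t|\lambda_j|(1+|\lambda_j|)$, so $\|\beta-\lambda\|\le2\Lambda$. By Lemma~\ref{Lbil}, this gradient is $O(\epsilon\sigma+\Lambda)$ in $L^4$. The same holds for $Y$, since $q$ is even. Hence
\[
\|F\|_2\lesssim\epsilon^2\sigma^2,\qquad\|\nabla F\|_2\lesssim\epsilon^2\sigma^2(\Lambda+\epsilon\sigma).
\]

Put $v=\Lambda^{16}\sigma^{-2}\le1/2$. The operator $g\mapsto g_v$ is symmetric in $L^2(\gamma)$ and multiplies the $m$th Hermite component by $(1-v)^{m/2}$. Since $\{1-(1-v)^{m/2}\}^2\le mv$, we have $\|F-F_v\|_2\le\sqrt v\,\|\nabla F\|_2$. Lemma~\ref{Ldamp}, applied with $\mu=\gamma$ and $t=v$, now yields
\begin{align*}
|\E Fe^{iq(Z)}|&\le\|F-F_v\|_2+\E|F\,(e^{iq})_v(Z)|\\
&\lesssim\epsilon^2\sigma^2\bigl(\Lambda^9/\sigma+\epsilon\Lambda^8+\Lambda^{-2}\bigr)\lesssim\epsilon^2\sigma^2\Lambda^{-2}.
\end{align*}
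Also $|\E Rh(Y)|\lesssim\eta\sigma\le\eta\sigma^2\Lambda^{-2}$. So $\int_0^{t_0}|I_t|(1-t)^{-1/2}\,dt\lesssim\eta\Lambda^{-1}$. Together with Step 2, this proves \eqref{cf2}.
\end{proof}

\subsection{Smoothness of marginals}

Write $x=(y,z)\in\R^k\times\R^{d-k}$, and let $\bar w(y)$ be the conditional expectation of $(w_1,\dots,w_k)$ given $y$ under $\mu$.

\begin{proposition}\label{Pmarg}
If $W\in C^3$ and $\|\nabla^3W\|\le\tau$, then $\E\|\bar w\|^2\lesssim\tau^2k^2$.
\end{proposition}

\begin{proof}
We first show that $\nabla\bar w$ is $4\tau$-Lipschitz. For each $y$, let $\zeta_t$ solve
\[
d\zeta_t=-\nabla_zW(y,\zeta_t)\,dt+\sqrt2\,dB_t,\qquad\zeta_0=0,
\]
with the same Brownian motion $B$ for all $y$. Pathwise, $\zeta_t$ is $C^2$ in $y$. The blocks of the Hessian satisfy $W_{zz}\ge I/2$ and $\|W_{zy}\|\le1/2$.

For a unit vector $a$, the derivative $\partial_a\zeta_t$ solves $\dot J=-W_{zz}J-W_{zy}a$ with $J_0=0$. So $\|\partial_a\zeta_t\|\le1$. For unit vectors $a,a'$, the derivative $\partial_a\partial_{a'}\zeta_t$ solves $\dot K=-W_{zz}K-r_t$ with $K_0=0$. Here $r_t$ is the $z$-block of $\nabla^3W[(a,\partial_a\zeta_t),(a',\partial_{a'}\zeta_t),\cdot\,]$, a vector of norm at most $2\tau$. So $\|\partial_a\partial_{a'}\zeta_t\|\le4\tau$.

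By the chain rule, the map $y\mapsto\E\nabla_yW(y,\zeta_t)$ has first derivative bounded uniformly in $t$, and second derivative bounded by $2\tau+4\tau/2=4\tau$. By strong convexity, the law of $\zeta_t$ converges in $\mathcal W_2$ to the conditional law of $z$ given $y$. So these maps converge pointwise to $y+\bar w(y)$. The Arzel\`a--Ascoli theorem shows that $\bar w\in C^1$ and that $\nabla\bar w$ is $4\tau$-Lipschitz.

By \eqref{orth}, $\bar w_j$ is orthogonal to the affine functions of $y$. Two applications of the Poincar\'e inequality give
\[
\E\bar w_j^2\le\Var\bigl(\bar w_j-\langle\E\nabla\bar w_j,y\rangle\bigr)\lesssim\sum_{l\le k}\Var(\partial_l\bar w_j)\lesssim k\tau^2 .
\]
Summing over $j\le k$ completes the proof.
\end{proof}

\subsection{Finalizing the proofs of Theorems \ref{Tmain}, \ref{Tmarg} and \ref{TLap}}

If $\omega>c_0$, then \eqref{marg} is excluded by assumption, and all the other bounds are trivial. So let $\omega\le c_0$. The classes $\QQ$, $\mathcal P_K$ and $\mathcal M_k$ are affinely invariant. By Proposition~\ref{Ploc}(b), it suffices to compare $\mu$ with $\gamma$.

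\emph{Theorem~\ref{Tmain}.} Proposition~\ref{Pfirst} gives \eqref{main1}. In the coordinates of $\mu$, a set from $\QQ_s$ has the center $a=\Sigma_\nu^{-1/2}(\bar x-m_\nu)$, and $\|a\|\lesssim e^{-\xx}$. So Proposition~\ref{Psecond} gives \eqref{main2}.

\emph{Theorem~\ref{Tmarg}.} Let $g$ be the indicator of a polytope with unit normals $e_1,\dots,e_K$. By (F4),
\[
|\langle w,\nabla g_t\rangle|\le\sqrt{(1-t)/t}\,\bigl(\sqrt{2\log K}+2\bigr)\max_j|\langle e_j,w\rangle| .
\]
Each $\langle e_j,w\rangle$ is centered and $\epsilon$-Lipschitz. Hence the maximum has expectation $\lesssim\epsilon\sqrt{\log(2K)}$, and \eqref{stein} gives the first bound. This argument is close to the Stein kernel approach to rectangles in \cite{FK}.

After a rotation, the indicator $g$ of a set from $\mathcal M_k$ depends only on $y\in\R^k$. Then $\nabla g_t$ depends only on $y$, lies in $\R^k$, and has norm at most $\sqrt{(1-t)/t}$. So \eqref{stein} yields $|\E g(X)-\E g(Z)|\le\frac\pi2\|\bar w\|_2$. By the Poincar\'e inequality, $\|\bar w\|_2\lesssim\epsilon\sqrt k$. By Proposition~\ref{Ploc}(a), $\|\bar w\|_2\le\|w\|_2\lesssim\omega\sqrt\pp$. Under $\TT3$, Propositions~\ref{Ploc}(c) and \ref{Pmarg} give $\|\bar w\|_2\lesssim\tau_3(k\wedge\pp)$.

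\emph{Theorem~\ref{TLap}.} By Proposition~\ref{Ploc} and (F5), the measures $\NB$, $\ND(m_\nu,\Sigma_\nu)$, $\ND(m_\nu,I)$ and $\ND(\bar x,I)$ are within $C(\eta\sqrt\pp+e^{-\xx})$ of each other in total variation. With Theorem~\ref{Tmain}, this gives \eqref{lap1} and its version for $\QQ$.

In the coordinates of $\mu$, the ellipsoid in \eqref{lap2} has the center $a=-\Sigma_\nu^{-1/2}m_\nu$. Moreover, $\epsilon\|a\|\lesssim\tau_3^2\rr\pp\le\eta\sqrt\pp$. By Proposition~\ref{Psecond}, its $\P_f$-measure is within $C(\eta\sqrt\pp+e^{-\xx})$ of its $\ND(m_\nu,I)$-measure. Finally,
\[
\|QD_G^{-1}m_\nu\|^2\le\|\Sigma_Q\|\,\|m_\nu\|^2\lesssim\|\Sigma_Q\|\,\tau_3^2\pp^2 ,
\]
and the second part of (F5) completes the proof of \eqref{lap2}. \qed

\end{document}
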